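\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\A}{\mathcal A}
\newcommand{\As}{\mathcal A_{\mathrm{sym}}}
\newcommand{\K}{\mathcal K}
\newcommand{\EO}{\mathcal E\Omega}
\newcommand{\dd}{\mathrm d}
\newcommand{\bd}{\mathbf d}
\newcommand{\bdel}{\boldsymbol\delta}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\ot}{\otimes}

\begin{document}

\begin{center}\Large\bf
A SHORT COMPUTATION\\[2mm] OF THE $L^2$-COHOMOLOGY\\[2mm]
OF POISSON CONFIGURATION SPACES
\end{center}
\begin{center}
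Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent By a theorem of Albeverio, Daletskii and Lytvynov, the
reduced $L^2$-cohomology of the Poisson configuration space over a
complete Riemannian manifold $X$ of infinite volume is the
supercommutative Hilbert tensor algebra over that of $X$. A short
proof is given. It rests on an explicit orthogonal expansion, common
to forms of all degrees, and on the heat flow of $X$. No theorem about
operators on the configuration space is assumed.
\end{abstract}

\noindent 2020 {\it Mathematics Subject Classification}.
58A12, 58A14, 60G55.

\tableofcontents

\section{Introduction}

Let $X$ be a complete, connected Riemannian manifold of infinite
volume, and let $\Gamma_X$ be the space of its locally finite subsets,
with the Poisson measure $\pi$. The purpose of this note is to compute
the harmonic forms and the reduced $L^2$-cohomology $\mathcal H^n_\pi$
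of $\Gamma_X$ directly from the definitions.

The Riemannian geometry of $(\Gamma_X,\pi)$ is due to Albeverio,
Kondratiev and R\"ockner \cite{AKR}. Albeverio, Daletskii and Lytvynov
developed differential forms on this space \cite{ADL2}, and in
\cite{ADL} they obtained the unitary isomorphism
\begin{equation}\label{main}
\bigoplus_{n=0}^\infty\mathcal H^n_\pi\simeq\As(\K).
\end{equation}
Here $\K$ is the graded space of $L^2$-harmonic forms on $X$, and
$\As(\K)$ is the supercommutative Hilbert tensor algebra over it. For
later developments see \cite{AD} (von Neumann dimensions) and
\cite{ADKL} (Gibbs measures).

The proof in \cite{ADL}, which is the only one we know, splits the
space of forms into a scalar factor $L^2(\Gamma_X,\pi)$ and a factor
made of forms on the powers $X^m$. For the scalar factor it imports
two infinite-dimensional theorems, on irreducibility and on essential
self-adjointness \cite[Theorems 4.3 and 5.3]{AKR}. It then uses
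essential self-adjointness on symmetric forms over $X^m$, separation of
variables for unbounded operators, an abstract weak Hodge
decomposition, and a calculus of signs in tensor algebras.

These steps can be omitted if the splitting is not made, and functions
are treated together with the other forms. In Section~2, a single
formula gives a unitary map from $\As(L^2\Omega(X))$ onto the space of
all square-integrable forms over $\Gamma_X$. Its isometry and its
surjectivity both come down to expanding $(1-1)^k$. In Section~3, the
product rule shows that the coefficients of a harmonic form are fixed
by the heat flow of $X$, and \eqref{main} follows by letting time tend
to infinity. Theorems~\ref{harm} and~\ref{betti} below contain
Theorems~3.3 and~3.4 of \cite{ADL}, including the explicit description
of harmonic forms and the formula for the Betti numbers.

Beyond calculus and basic Hilbert space theory, the proof quotes one
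classical fact: the Laplacian on compactly supported forms of $X$
itself is essentially self-adjoint. The orientation and stochastic
completeness of $X$, both assumed in \cite{ADL}, are not needed.

The ideas that we combine have the following origins.

1. In degree zero, Proposition~\ref{chaos} is the Wiener--It\^o
expansion \cite{Ito}, and \eqref{J} is the usual pathwise formula for
multiple Poisson integrals \cite[Ch.~12]{LP}; we adapt the scalar
orthogonality computation. The operator $S$ below is a version for
forms of Lenard's $K$-transform \cite{Len,KK}, and \eqref{incl} is the
classical inclusion--exclusion inversion for correlation functions.

2. On functions, the Laplacian of $\Gamma_X$ is the second quantization
of that of $X$ \cite[Section~5]{AKR}; Lemma~\ref{leib} is the analogue
for forms. The Wiener--It\^o isomorphism was already applied to the
scalar factor of the splitting in \cite[Section~2]{ADL2}. For the
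Gaussian de Rham complex and its boson--fermion Fock space, see
\cite{Shi,AM,Yang}.

3. The use of heat flow to reach harmonic forms goes back to
\cite{MR,Gaf}. The count of invariant tensors in
Theorem~\ref{betti} is the one used for symmetric products in
\cite{Mac}.

\section{Square-integrable forms over a configuration space}

This section fixes the notation and constructs the orthogonal
expansion. Let $d=\dim X$. We identify vectors with covectors, and norm
exterior algebras so that a wedge product of orthonormal vectors has
length one. We write $L^2\Omega(X)$ for the square-integrable real
forms of all degrees on $X$, and $\Omega_0(X)$ for the smooth ones with
compact support.

An $n$-form over $\Gamma_X$ is a measurable section
\[
\gamma\mapsto W(\gamma)\in\wedge^n(T_\gamma\Gamma_X),\qquad
T_\gamma\Gamma_X:=\bigoplus_{x\in\gamma}T_xX .
\]
For a compact $\Lambda\subset X$, we call $W$ {\it $\Lambda$-local\/}
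if $W(\gamma)=W(\gamma\cap\Lambda)$ for all $\gamma$. Such a $W$ is
determined by the forms
\[
W^{[r]}(x_1,\dots,x_r):=W(\{x_1,\dots,x_r\}),\qquad r\ge0,
\]
which are defined off the diagonals of $X^r$ and are invariant under
permutations of the coordinates. The measure $\pi$ is characterized by
\begin{equation}\label{poisson}
\int F\,d\pi=e^{-\operatorname{vol}\Lambda}\sum_{r=0}^\infty\frac1{r!}
\int_{\Lambda^r}F^{[r]}\,dx_1\dotsm dx_r
\end{equation}
for $\Lambda$-local functions $F\ge0$. In particular,
$|\gamma\cap\Lambda|$ has all exponential moments. Let $\gamma^{(m)}$
be the set of ordered $m$-tuples of distinct points of $\gamma$. Since
an $r$-point set has $r!/(r-m)!$ such tuples, \eqref{poisson} gives
\begin{equation}\label{moment}
\int\sum_{x\in\gamma^{(m)}}f(x)\,\pi(d\gamma)=\int_{X^m}f(x)\,dx,
\end{equation}
first for compactly supported $f\ge0$, and hence for all integrable
$f$. Let $L^2_\pi\Omega^n$ be the closure of the square-integrable
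local $n$-forms in the norm $(\int|W|^2d\pi)^{1/2}$, and let
$L^2_\pi\Omega:=\bigoplus_{n\ge0}L^2_\pi\Omega^n$.

Next, let $\mathcal L$ be a closed graded subspace of $L^2\Omega(X)$,
and let $\A(\mathcal L):=\bigoplus_{m\ge0}\mathcal L^{\ot m}$ (Hilbert
sum and tensor powers). Following \cite{ADL}, $\As(\mathcal L)$ is the
orthogonal complement of the ideal generated by the elements
\[
\omega\ot\eta-(-1)^{\deg\omega\deg\eta}\,\eta\ot\omega,
\qquad\omega,\eta\in\mathcal L\text{ homogeneous},
\]
and $\As^n(\mathcal L)$ is its part of total form degree $n$. We
identify $L^2\Omega(X)^{\ot m}$ with $L^2\Omega(X^m)$ by
\begin{equation}\label{ident}
(\omega_1\ot\dots\ot\omega_m)(x_1,\dots,x_m)
=\omega_1(x_1)\wedge\dots\wedge\omega_m(x_m).
\end{equation}
If $\tau$ exchanges two neighbouring coordinates, the pull-back
$\tau^*$ is self-adjoint and exchanges two factors with exactly the
sign above. The closure of the ideal is thus the closed span of the
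ranges of the operators $1-\tau^*$. Therefore $\As(\mathcal L)$
consists of the permutation invariant elements of $\A(\mathcal L)$, and
the orthogonal projection onto it is
$P:=\frac1{m!}\sum_{\sigma\in\mathfrak S_m}\sigma^*$ on
$\mathcal L^{\ot m}$.

Call $u=\omega_1\ot\dots\ot\omega_m$ {\it elementary\/} if the
$\omega_i$ are bounded measurable forms with compact support. For
$A\subset\{1,\dots,m\}$, let $u_A$ be the product of the $\omega_i$,
$i\in A$, in increasing order. Write $\omega^0$ for the degree zero
part of $\omega$, and $c(\omega):=\int_X\omega^0\,dx$. We set
\begin{equation}\label{J}
(Su)(\gamma):=\sum_{x\in\gamma^{(m)}}u(x),\qquad
Ju:=\frac1{\sqrt{m!}}\sum_{A\subset\{1,\dots,m\}}
\Big(\prod_{i\notin A}\big(-c(\omega_i)\big)\Big)\,Su_A ,
\end{equation}
with $Su_\varnothing=1$. Both expressions are multilinear in the
$\omega_i$ and preserve the total degree. They are local and
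polynomially bounded in the number of points, hence square-integrable.

\begin{proposition}\label{chaos}
The map $J$ extends to a bounded operator on $\A(L^2\Omega(X))$ with
$(Ju,Jv)=(Pu,v)$. Its restriction
\[
J:\As(L^2\Omega(X))\to L^2_\pi\Omega
\]
is unitary.
\end{proposition}

\begin{proof}
1) Let $u=\omega_1\ot\dots\ot\omega_m$ and $v=\eta_1\ot\dots\ot\eta_l$
be elementary. Put $[u,v]:=m!\,(Pu,v)$, which is zero if $m\ne l$. We
have
\[
\langle Su(\gamma),Sv(\gamma)\rangle
=\sum_{x\in\gamma^{(m)}}\sum_{y\in\gamma^{(l)}}\langle u(x),v(y)\rangle .
\]
Sort the terms by the sets $A$ and $B$ of positions that the points
common to $x$ and $y$ occupy in $x$ and in $y$, respectively. Tangent
spaces at different points are orthogonal, so at any other position
only the degree zero part contributes:
\[
\langle u(x),v(y)\rangle=\langle u_A(x_A),v_B(y_B)\rangle
\prod_{i\notin A}\omega_i^0(x_i)\prod_{j\notin B}\eta_j^0(y_j).
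\]
Here $x_A$ runs over the permutations of $y_B$, and summing over them
replaces $u_A(x_A)$ by $|A|!\,(Pu_A)(y_B)$. The remaining points,
namely the $x_i$ with $i\notin A$ and all the $y_j$, are distinct. So
\eqref{moment} yields
\[
(Su,Sv)=\sum_{A,B}[u_A,v_B]\prod_{i\notin A}c(\omega_i)
\prod_{j\notin B}c(\eta_j).
\]
Apply this to each pair of terms of $Ju$ and $Jv$. An index
$i\notin A$ is now dropped either in \eqref{J}, with the factor
$-c(\omega_i)$, or in the last formula, with the factor $c(\omega_i)$;
the same holds for $j\notin B$. Hence
\[
\sqrt{m!\,l!}\,(Ju,Jv)=\sum_{A,B}[u_A,v_B]
\prod_{i\notin A}\big(c(\omega_i)-c(\omega_i)\big)
\prod_{j\notin B}\big(c(\eta_j)-c(\eta_j)\big)=[u,v].
\]
Thus $(Ju,Jv)=(Pu,v)$. It follows that $J$ extends by continuity, that
$J=JP$, and that $J$ is isometric on $\As(L^2\Omega(X))$. In
particular, its range is closed.

2) By \eqref{J} and induction on $m$, the range contains $Su$ for every
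elementary $u$. Fix a compact $\Lambda$, let the $m$ factors of $u$
vanish outside $\Lambda$, and put $N:=|\gamma\cap\Lambda|$. Then
$S(u\ot1_\Lambda^{\ot k})=k!\binom{N-m}{k}Su$ for $N\ge m$, while both
forms vanish for $N<m$. Therefore
\begin{equation}\label{incl}
\sum_{k=0}^\infty\frac{(-1)^k}{k!}\,S(u\ot1_\Lambda^{\ot k})
=1_{\{N=m\}}\,Su .
\end{equation}
The partial sums are dominated by $2^N|Su|\in L^2(\pi)$, so the form
$W:=1_{\{N=m\}}Su$ belongs to the range. On $\Lambda^r$, the form
$W^{[r]}$ equals $m!\,Pu$ if $r=m$ and is zero otherwise. The forms
$Pu$ span a dense subspace of the invariant square-integrable forms on
$\Lambda^m$. By \eqref{poisson}, the range therefore contains every
square-integrable $\Lambda$-local form. Since $\Lambda$ was arbitrary,
$J$ is onto.
\end{proof}

\begin{remark}\label{explicit}
If $w\in L^2\Omega(X^m)$ is invariant and has positive degree in each
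variable, then
\begin{equation}\label{Jw}
(Jw)(\gamma)=\sqrt{m!}\sum_{\{x_1,\dots,x_m\}\subset\gamma}
w(x_1,\dots,x_m)\qquad\text{for $\pi$-a.e.\ }\gamma.
\end{equation}
Indeed, the summands are mutually orthogonal, so by \eqref{moment} the
right hand side converges a.e.\ and depends isometrically on $w$. It
thus suffices to take $w=Pu$, with $u$ elementary and all
$\omega_i^0=0$. In that case \eqref{Jw} is the definition \eqref{J}.
\end{remark}

\section{The de Rham complex and its cohomology}

\subsection{Exterior derivative and reduced cohomology}

Let $\EO^n$ consist of the local $n$-forms $W$ such that every
$W^{[r]}$ extends smoothly to $X^r$ and, for each $k\ge0$,
$\sup|\nabla^kW^{[r]}|$ grows at most polynomially in $r$. Let $\EO$ be
the algebraic sum of the $\EO^n$. It contains $Su$ and $Ju$ whenever
the factors of $u$ lie in $\Omega_0(X)$, so it is dense in
$L^2_\pi\Omega$ by Proposition~\ref{chaos}.

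The exterior derivative $\dd$ and the codifferential $\delta$ of the
manifolds $X^r$ commute with pull-backs by permutations and by
coordinate projections. Hence the formulas
\[
(\bd W)^{[r]}:=\dd W^{[r]},\qquad(\bdel W)^{[r]}:=\delta W^{[r]}
\]
define operators on $\EO$ that preserve $\Lambda$-locality, and
$\bd^2=0$. Moreover,
\begin{equation}\label{parts}
(\bd V,W)=(V,\bdel W),\qquad V,W\in\EO.
\end{equation}
To see this, let $V$ and $W$ be $\Lambda$-local. On $X^r$, the two
integrands differ by the divergence of the vector field $Y$ given by
$\langle Y,\xi\rangle=\langle\xi\wedge V^{[r]},W^{[r]}\rangle$. The
$i$th component of $Y$ vanishes for $x_i\notin\Lambda$. So
$\operatorname{div}Y$ has integral zero over $(\Lambda')^r$, where
$\Lambda'$ is a compact neighbourhood of $\Lambda$, and we apply
\eqref{poisson} with $\Lambda'$.

By \eqref{parts}, $\bd$ is closable. Let $Z^n$ be the kernel of its
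closure in $L^2_\pi\Omega^n$, and let $B^n\subset Z^n$ be the closure
of $\bd\,\EO^{n-1}$, with $B^0=0$. The reduced $L^2$-cohomology is
$\mathcal H^n_\pi:=Z^n/B^n$, which we identify with $Z^n\ominus B^n$.

\begin{remark}
This is the complex of \cite{ADL}. There, $v_1\wedge\dots\wedge v_n$ in
our normalization is represented by $\sqrt{n!}$ times the
antisymmetrization of $v_1\ot\dots\ot v_n$, which accounts for the
constants in the operators $\bd_n$ and $U^n$ of that paper. The
definition of $\EO^n$ in \cite{ADL} also calls the smooth extensions
compactly supported. We read this as locality, since
$W(\gamma\cup\{x\})=W(\gamma)$ for all $x$ outside a compact set.
\end{remark}

\subsection{The Hodge--de Rham Laplacian}

The operator $\bH:=\bd\bdel+\bdel\bd$ on $\EO$ is symmetric,
nonnegative and preserves degrees. Let $\bar\bH$ be its closure. As in
\cite{ADL}, the space $\bK^{(n)}$ of harmonic $n$-forms is the kernel
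of the Friedrichs extension of $\bH|_{\EO^n}$. The next lemma allows us
to proceed without knowing whether $\bar\bH$ is self-adjoint.

\begin{lemma}\label{sandwich}
Each of the spaces $\bigoplus_n\bK^{(n)}$ and
$\bigoplus_n\mathcal H^n_\pi$ contains $\Ker\bar\bH$ and is contained
in $(\bH\,\EO)^\perp$.
\end{lemma}

\begin{proof}
We may work in a fixed degree $n$. The claim for $\bK^{(n)}$ holds
because a self-adjoint extension lies between the closure and the
adjoint. Suppose that $W_j\in\EO^n$, $W_j\to W$ and $\bH W_j\to0$. Then
\[
\|\bd W_j\|^2+\|\bdel W_j\|^2=(\bH W_j,W_j)\to0,
\]
so $W\in Z^n$, and $W\perp B^n$ by \eqref{parts}. Finally, an element
of $Z^n\ominus B^n$ is orthogonal to $\bd\,\EO$ and, by \eqref{parts},
to $\bdel\,\EO$. Hence it is orthogonal to $\bH\,\EO$.
\end{proof}

Since $X$ is complete, $\dd\delta+\delta\dd$ is essentially
self-adjoint on $\Omega_0(X)$ \cite{Che,Str}. Let $H\ge0$ be its
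closure in $L^2\Omega(X)$, let $\K=\bigoplus_k\K^{(k)}$ be the kernel
of $H$, and let $\Pi$ be the orthogonal projection onto $\K$. By the
spectral theorem, $e^{-tH}\to\Pi$ strongly as $t\to\infty$.

The proof of Lemma~\ref{sandwich} also applies on $X$, where both of
its bounds equal $\K$. So $\K^{(k)}$ is the reduced $L^2$-cohomology
$\mathcal H^k_{(2)}(X)$. In particular, $\K^{(0)}$ consists of
square-integrable constants, and thus $\K^{(0)}=0$.

\begin{lemma}\label{leib}
If $\omega_1,\dots,\omega_m\in\Dom H$, then
$J(\omega_1\ot\dots\ot\omega_m)\in\Dom\bar\bH$ and
\begin{equation}\label{HJ}
\bar\bH J(\omega_1\ot\dots\ot\omega_m)
=\sum_{j=1}^mJ(\omega_1\ot\dots\ot H\omega_j\ot\dots\ot\omega_m).
\end{equation}
\end{lemma}

\begin{proof}
As $J$ is bounded and $\Omega_0(X)$ is a core for $H$, we may assume
that all $\omega_i\in\Omega_0(X)$. Let $u$ be their product. The form
$(Su)^{[r]}$ is a sum of pull-backs of $u\ot1\ot\dots\ot1$ by
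permutations of $X^r$. The Laplacian of a Riemannian product is the sum
of the Laplacians of the factors, and these annihilate the function
$1$. This proves \eqref{HJ} with $S$ in place of $J$. Now expand both
sides of \eqref{HJ} by \eqref{J}. They differ only by the terms with
$j\notin A$ on the right, and each of these contains the factor
$c(H\omega_j)=\int_X\delta\dd\omega_j^0\,dx=0$.
\end{proof}

\subsection{Description of the harmonic forms}

\begin{theorem}\label{harm}
For every $n\ge0$,
\[
\bK^{(n)}=\mathcal H^n_\pi=J\,\As^n(\K).
\]
On $\As^n(\K)$, the map $J$ is isometric and is given in each tensor
power by \eqref{Jw}.
\end{theorem}

\begin{proof}
Lemma~\ref{leib} gives $J\As(\K)\subset\Ker\bar\bH$. By
Lemma~\ref{sandwich}, the equalities will follow once we show that
$(\bH\,\EO)^\perp\subset J\As(\K)$.

Let $W$ be orthogonal to $\bH\,\EO$, and hence to the range of
$\bar\bH$. By Proposition~\ref{chaos}, $W=Jw$ with
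$w=(w_m)_{m\ge0}\in\As(L^2\Omega(X))$. For
$\omega_1,\dots,\omega_m\in\Dom H$, put
\[
u_t:=e^{-tH}\omega_1\ot\dots\ot e^{-tH}\omega_m,\qquad t\ge0 .
\]
By Lemma~\ref{leib},
\[
\frac d{dt}(w_m,u_t)=\frac d{dt}(W,Ju_t)=-(W,\bar\bH Ju_t)=0 .
\]
Letting $t\to\infty$, we get $(w_m,u_0)=(w_m,\Pi^{\ot m}u_0)$. The
vectors $u_0$ span a dense subspace of $L^2\Omega(X)^{\ot m}$, so
$w_m=\Pi^{\ot m}w_m\in\K^{\ot m}$. Thus $w\in\As(\K)$.

The last assertion follows from Proposition~\ref{chaos} and
Remark~\ref{explicit}, since $\K^{(0)}=0$.
\end{proof}

Summing over $n$ gives \eqref{main}.

\begin{remark}
In the notation of \cite{ADL}, the operator $U^n$ is the identification
\eqref{ident}, and $I^n$ takes the form \eqref{Jw} to $1\ot w$. So
Theorem~\ref{harm} gives the equality
$I^n\bK^{(n)}=\{\mathrm{const}\}\ot U^n\As^n(\K)$, which is how
\cite[Theorem~3.3]{ADL} is stated.
\end{remark}

\subsection{Cohomology spaces and Betti numbers}

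Let $\mathcal S^s_k$ denote the $s$th antisymmetric Hilbert tensor
power of $\mathcal H^k_{(2)}(X)$ if $k$ is odd, and the $s$th symmetric
power if $k$ is even, with $\mathcal S^0_k=\mathbb R$.

\begin{theorem}\label{betti}
{\rm 1)} For every $n\ge0$ there is a natural unitary isomorphism
\[
\mathcal H^n_\pi\simeq
\bigoplus_{\substack{s_1,\dots,s_d\ge0\\ s_1+2s_2+\dots+ds_d=n}}
\mathcal S^{s_1}_1\ot\dots\ot\mathcal S^{s_d}_d .
\]

{\rm 2)} If all the numbers $\beta_k:=\dim\mathcal H^k_{(2)}(X)$ are
finite, then
\[
b_n:=\dim\mathcal H^n_\pi
=\sum_{\substack{s_1,\dots,s_d\ge0\\ s_1+2s_2+\dots+ds_d=n}}\
\prod_{k\text{ \rm odd}}\binom{\beta_k}{s_k}
\prod_{k\text{ \rm even}}\binom{\beta_k+s_k-1}{s_k},
\]
where a factor with $s_k=0$ equals one.
\end{theorem}

\begin{proof}
1) By Theorem~\ref{harm}, we have to find the invariant vectors of
degree $n$ in the spaces $\K^{\ot m}$. The group $\mathfrak S_m$
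permutes the orthogonal summands $\K^{(k_1)}\ot\dots\ot\K^{(k_m)}$,
$1\le k_i\le d$. An orbit is specified by the numbers $s_k$ of factors
of degree $k$. It has degree $\sum_k ks_k$ and consists of
$M:=m!/(s_1!\dotsm s_d!)$ summands.

An invariant vector in the sum over this orbit is determined by its
component in
$(\K^{(1)})^{\ot s_1}\ot\dots\ot(\K^{(d)})^{\ot s_d}$. This component
may be any vector fixed by the stabilizer
$\mathfrak S_{s_1}\times\dots\times\mathfrak S_{s_d}$. A transposition
of neighbours in the $k$th block exchanges two factors with the sign
$(-1)^{k^2}=(-1)^k$, so the fixed vectors form
$\mathcal S^{s_1}_1\ot\dots\ot\mathcal S^{s_d}_d$. All $M$ components
of an invariant vector have the same norm. Hence taking this component
and multiplying it by $\sqrt M$ is unitary.

2) Take dimensions in 1).
\end{proof}

Omitting the factors with $s_k=0$ gives the formulas as they are
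written in \cite[Theorem~3.4]{ADL}. Part 2) may also be stated as
\[
\sum_{n=0}^\infty b_nt^n
=\prod_{k\text{ odd}}(1+t^k)^{\beta_k}
\prod_{k\text{ even}}(1-t^k)^{-\beta_k},\qquad 1\le k\le d .
\]
If $\beta_k=0$ for all even $k$, this is a monic polynomial of degree
$\sum_kk\beta_k$, which is the vanishing result
\cite[Corollary~3.3]{ADL}.

\end{document}
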